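\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{HTT}{Homotopy Transfer Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{conventions*}{Conventions}

\newcommand{\bfmu}{{\boldsymbol\mu}}
\newcommand{\bfnu}{{\boldsymbol\nu}}
\newcommand{\bff}{{\boldsymbol f}}
\newcommand{\bfg}{{\boldsymbol g}}
\newcommand{\bfF}{{\boldsymbol F}}
\newcommand{\bfphi}{{\boldsymbol\phi}}
\newcommand{\bfpsi}{{\boldsymbol\psi}}
\newcommand{\bftau}{{\boldsymbol\tau}}
\newcommand{\bfT}{{\boldsymbol\theta}}
\newcommand{\bfv}{{\boldsymbol v}}
\newcommand{\cP}{\mathcal P}
\newcommand{\kk}{\Bbbk}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
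\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\begin{document}

\title{Why are transfers unique up to isotopy?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Markl and Rogers proved that a chain homotopy equivalence out of an
$A_\infty$-algebra extends to an $A_\infty$-morphism exactly when the
structure on its target is isotopic to the transferred one. We give a short
proof, over any commutative ring, which exhibits the isotopy as a composite
of $A_\infty$-morphisms. No obstruction theory is used and no system of
homotopy equations is solved. The same proof applies to
$\cP_\infty$-algebras in characteristic zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An $A_\infty$-algebra \cite{Stasheff} is a chain complex $(A,d)$ with
operations $\bfmu=(\mu_2,\mu_3,\ldots)$ that make it associative up to
coherent homotopy. Unlike a strictly associative product, such a structure
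can be carried along a homotopy equivalence of complexes.

\begin{HTT}[{\cite[Thm.~5]{Markl06}}]
Let $(A,d,\bfmu)$ be an $A_\infty$-algebra. Suppose given chain maps
$f_1\colon (A,d)\to(A',d')$ and $g_1\colon (A',d')\to(A,d)$, and a map $h$
of degree $1$ with
\begin{equation}\label{eq:h}
g_1f_1-\id_A=dh+hd .
\end{equation}
Then:
\begin{itemize}
\item[(a)] formula \eqref{eq:nu} below defines an $A_\infty$-structure
$\bfnu$ on $(A',d')$, and $g_1$ extends to a weak $A_\infty$-morphism
$\bfg\colon(A',d',\bfnu)\to(A,d,\bfmu)$;
\item[(b)] $f_1$ extends to a weak $A_\infty$-morphism
$\bff\colon(A,d,\bfmu)\to(A',d',\bfnu)$.
\end{itemize}
\end{HTT}

D.~Sullivan asked how to recognize the structures on $A'$ that are equivalent
to $\bfnu$. For a chain homotopy equivalence $f_1$, the answer is the main
theorem of M.~Markl and C.~L.~Rogers \cite[Thm.~2]{MR}: a structure $\bfmu'$
is isotopic to $\bfnu$ if and only if $f_1$ extends to a weak morphism
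$(A,d,\bfmu)\to(A',d',\bfmu')$. Their proof rests on an obstruction theory,
which Markl \cite{Markl24} later replaced by a recursive construction. We
show that both can be replaced by the elementary fact that a morphism with
bijective linear part is invertible.

\begin{conventions*}
The ground ring $R$ is commutative and unital, and is arbitrary until
Sec.~\ref{sec:P}. Complexes are $\mathbb Z$-graded, with differentials of
degree $-1$. We make no boundedness, flatness or projectivity assumptions.
\emph{Morphism} means weak $A_\infty$-morphism. A morphism
$\bfT=(\theta_1,\theta_2,\ldots)$ \textbf{extends} its \textbf{linear part}
$\theta_1$. It is \textbf{strict} if $\theta_n=0$ for $n\ge2$, a \textbf{weak
isomorphism} if $\theta_1$ is bijective, and an \textbf{isotopy} if
$\theta_1=\id$.
\end{conventions*}

\section{Summary of the argument}\label{sec:summary}

\subsection{Main results}
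The theorem of Markl and Rogers is Thm.~\ref{thm:main} below. As in
\cite{MR}, it follows at once from a lifting property
(Prop.~\ref{prop:lift}): if $\bfT\colon X\to Y$ is a morphism, then every
chain map $\theta_1+d\eta+\eta d$ extends to a morphism. All the difficulty
lies in this property.

Our proof of it uses one construction twice. A morphism $\bfT\colon X\to Y$
and an arbitrary linear map $\eta\colon X\to Y$ of degree $1$ define a
morphism $\pair{\bfT}{\eta}\colon X\to Y\times K(Y)$, where $K(Y)$ is a
contractible complex with no higher operations. The path algebra $Y^I$, with
its endpoint maps $\eps_0$ and $\eps_1$, carries a tautological pair
$(\eps_0,\zeta)$ of the same kind. This gives a diagram
\[
X\xrightarrow{\ \pair{\bfT}{\eta}\ }Y\times K(Y)
\xleftarrow{\ \pair{\eps_0}{\zeta}\ }Y^I\xrightarrow{\ \eps_1\ }Y .
\]
The linear part of the middle arrow is a unitriangular $3\times3$ matrix, so
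that arrow can be inverted. The composite is the required extension. In
Sec.~\ref{sec:P} the same diagram proves the version for Koszul operads,
\cite[Thm.~15]{MR}.

\subsection{Earlier work}
Over a field of characteristic zero, the lifting property is
\cite[Prop.~35]{Markl04}. Over a ring it is \cite[Prop.~14]{MR}, where a
morphism into $Y^I$ is built one arity at a time by showing that obstruction
classes vanish. The simplest earlier proof known to us is
\cite[Lemma~3]{Markl24}. We compare it with ours in
Remark~\ref{rem:compare}.

The ingredients used here are known. The path algebra is standard; see
\cite[Rem.~1.11]{Seidel} and \cite[Sec.~5]{MR}. Chain maps into an acyclic
complex of vector spaces with zero operations are extended to morphisms in
\cite[App.~A]{Vallette}. The isomorphism $\pair{\eps_0}{\zeta}$ is an explicit
instance of the splitting of an acyclic fibration as the product of its base
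with an abelian algebra. Over a field, that splitting and the device behind
Lemma~\ref{lem:pair} are found in the work of Milham and Rogers
\cite[Prop.~5.2]{MilhamRogers}; compare also \cite[Sec.~1.3.3]{LH} and, dually,
the cylinder of Baues and Lemaire \cite{BL}. Our contribution is the
observation that one formula yields both this splitting and the map out of
$X$, over any ring, and that together they prove the lifting property.

\section{Recollections on transfers}\label{sec:transfers}

The operations in the Homotopy Transfer Theorem are
\begin{equation}\label{eq:nu}
\nu_n=f_1\,p_n\,g_1^{\ot n},\qquad
p_n=\sum_{\substack{k\ge2,\ r_i\ge 1\\ r_1+\cdots+r_k=n}}
(-1)^{\sum_{i<j}r_i(r_j+1)}\,\mu_k(hp_{r_1}\ot\cdots\ot hp_{r_k})
\end{equation}
for $n\ge2$, with the sign conventions of \cite{Markl06} and with $hp_1$ read
as $\id_A$. The formula serves only to say which structure is meant. We never
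compute with it.

From now on $f_1$ is a chain homotopy equivalence, and $g_1,h$ are any maps as
in \eqref{eq:h}. If $g'$ is a two-sided homotopy inverse of $f_1$, then
$g_1\simeq g_1f_1g'\simeq g'$. Hence there is also a map $l$ of degree $1$ with
\begin{equation}\label{eq:l}
f_1g_1-\id_{A'}=d'l+ld' .
\end{equation}
In the terminology of \cite{MR}, $\bfnu$ is \textbf{the transfer over the chain
homotopy equivalence} $f_1$. An arbitrary structure $\bfmu'$ on $(A',d')$ is
\textbf{a transfer over the chain map} $f_1$ if $f_1$ extends to a morphism
$(A,d,\bfmu)\to(A',d',\bfmu')$.

\section{Characterizing transferred structures}\label{sec:class}

The results of this section depend on Prop.~\ref{prop:lift}, which is proved
from scratch in Sec.~\ref{sec:lift}.

\subsection{Isotopy}

\begin{theorem}[{\cite[Thm.~2]{MR}}]\label{thm:main}
Let $(A,d,\bfmu)$ be an $A_\infty$-algebra and $f_1\colon(A,d)\to(A',d')$ a
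chain homotopy equivalence. For an $A_\infty$-structure $\bfmu'$ on $(A',d')$,
the following are equivalent:
\begin{itemize}
\item[(i)] $\bfmu'$ is a transfer over the chain map $f_1$;
\item[(ii)] there is an isotopy $(A',d',\bfnu)\to(A',d',\bfmu')$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $\bfF\colon(A,d,\bfmu)\to(A',d',\bfmu')$ extend $f_1$. Then
$\bfF\circ\bfg\colon(A',d',\bfnu)\to(A',d',\bfmu')$ extends $f_1g_1$. By
Prop.~\ref{prop:lift}, the map $f_1g_1-d'l-ld'=\id_{A'}$ extends to a morphism
between the same two algebras, and this is an isotopy. Conversely, if $\bfphi$
is an isotopy as in (ii), then $\bfphi\circ\bff$ extends $f_1$.
\end{proof}

Isotopies can be composed and inverted (Sec.~\ref{sec:bar}), so we obtain:

\begin{corollary}
Any two transfers over the chain map $f_1$ are isotopic. In particular,
different choices of $g_1$ and $h$ give isotopic structures $\bfnu$.
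\end{corollary}

\subsection{Weak isomorphism}

\begin{theorem}[{\cite[Thm.~4]{MR}}]
In the situation of Thm.~\ref{thm:main}, let $\phi_1$ be an automorphism of
$(A',d')$. Then $\bfmu'$ is a transfer over the chain map $\phi_1f_1$ if and
only if $\phi_1$ extends to a weak isomorphism
$(A',d',\bfnu)\to(A',d',\bfmu')$.
\end{theorem}

\begin{proof}
If $\bfF$ extends $\phi_1f_1$, then $\bfF\circ\bfg$ extends
$\phi_1+d'(\phi_1l)+(\phi_1l)d'$, and Prop.~\ref{prop:lift} applies. If
$\bfphi$ extends $\phi_1$, then $\bfphi\circ\bff$ extends $\phi_1f_1$.
\end{proof}

\begin{remark}\label{rem:half}
Only part (a) of the Homotopy Transfer Theorem has to be imported, because for
a chain homotopy equivalence the harder part (b) follows from it. Indeed,
apply (a) to $(A',d',\bfnu)$, with $(g_1,f_1,l)$ in place of $(f_1,g_1,h)$.
This gives a structure $\tilde\bfmu$ on $(A,d)$ and a morphism
$\tilde\bff\colon(A,d,\tilde\bfmu)\to(A',d',\bfnu)$ extending $f_1$. Since
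$\bfg\circ\tilde\bff$ extends $g_1f_1\simeq\id_A$, Prop.~\ref{prop:lift} gives
an isotopy $\bftau\colon(A,d,\tilde\bfmu)\to(A,d,\bfmu)$. Now take
$\bff=\tilde\bff\circ\bftau^{-1}$.
\end{remark}

\section{Lifting by inversion}\label{sec:lift}

Sections \ref{sec:bar} and \ref{sec:interval} fix standard notation. The
argument itself is in Sec.~\ref{sec:proof}.

\subsection{The bar construction}\label{sec:bar}
We replace each $A_\infty$-algebra by its suspension, and conjugate
differentials, chain maps and chain homotopies by the suspension map. An
$A_\infty$-algebra is then a graded module $X$ with a square-zero coderivation
$\delta$ of degree $-1$ on the tensor coalgebra
$C(X)=\bigoplus_{n\ge1}X^{\ot n}$. Let $\pr\colon C(X)\to X$ be the projection.
The operations $m_1=d,\,m_2,\,m_3,\ldots$ are the components of a single map
$m\colon C(X)\to X$, and
\begin{equation}\label{eq:alg}
m=\pr\,\delta,\qquad m\delta=0 .
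\end{equation}
A linear map $\bfT=(\theta_1,\theta_2,\ldots)\colon C(X)\to Y$ of degree $0$
determines a coalgebra map $\widehat\bfT\colon C(X)\to C(Y)$, whose component
in $Y^{\ot k}$ is $\sum\theta_{i_1}\ot\cdots\ot\theta_{i_k}$. It is a morphism
when $\widehat\bfT$ commutes with the coderivations or, equivalently, when
\begin{equation}\label{eq:mor}
m\,\widehat\bfT=\bfT\,\delta .
\end{equation}
Morphisms are composed as coalgebra maps, and their linear parts compose
accordingly.

\emph{A morphism with bijective linear part is invertible.} Indeed,
$\widehat\bfT=T(\id-L)$, where $T=\bigoplus_n\theta_1^{\ot n}$ is bijective and
$L$ lowers word length. So $\widehat\bfT$ has the inverse
$(\id+L+L^2+\cdots)T^{-1}$, and the inverse of a dg coalgebra map is again a dg
coalgebra map.

\subsection{The interval}\label{sec:interval}
Let $N$ be the dg algebra of normalized cochains on the $1$-simplex. It has a
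basis of two orthogonal idempotents $e_0,e_1$ and an element $e=e_0ee_1$ of
degree $-1$, with $de_1=e=-de_0$. The \textbf{path algebra} of an
$A_\infty$-algebra $Y$ is the usual tensor product $Y^I=N\ot Y$. Its higher
operations multiply the factors in $N$ and apply $m_n$ to those in $Y$, with
the Koszul sign. Writing $(y_0,y_1,z)$ for $e_0\ot y_0+e_1\ot y_1+e\ot z$, its
differential is
\[
d(y_0,y_1,z)=(dy_0,\ dy_1,\ y_1-y_0-dz).
\]
Denote the three coordinates by $\eps_0,\eps_1,\zeta\colon Y^I\to Y$. The first
two are strict morphisms, since they are induced by dg algebra maps $N\to R$.
The third is a linear map of degree $1$.

\subsection{Extending homotopic chain maps}\label{sec:proof}
For a graded module $W$, let $K(W)$ be the complex with
$K(W)_k=W_k\oplus W_{k+1}$ and $d(a,b)=(0,a)$. We regard it as an
$A_\infty$-algebra with zero higher operations. The product $Y\times K(W)$ thus
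has differential $(y,a,b)\mapsto(dy,0,a)$, and its higher operations are those
of $Y$, acting on first coordinates.

\begin{lemma}\label{lem:pair}
For any morphism $\bfT\colon X\to Y$ and any linear map $\eta\colon X\to W$ of
degree $1$, the map
\[
\pair{\bfT}{\eta}:=(\bfT,\ \eta\,m,\ \eta\,\pr)\colon
C(X)\longrightarrow Y\times K(W)
\]
is a morphism $X\to Y\times K(W)$. Its linear part is
$(\theta_1,\eta d,\eta)$.
\end{lemma}

\begin{proof}
For $\bfv=\pair{\bfT}{\eta}$, the two sides of \eqref{eq:mor} are
\[
m\,\widehat\bfv=(m\,\widehat\bfT,\ 0,\ \eta\,m)
\qquad\text{and}\qquad
\bfv\,\delta=(\bfT\,\delta,\ \eta\,m\,\delta,\ \eta\,\pr\,\delta).
\]
The first entries agree because $\bfT$ is a morphism, and the others by
\eqref{eq:alg}.
\end{proof}

\begin{proposition}\label{prop:lift}
For any morphism $\bfT\colon X\to Y$ and any linear map $\eta\colon X\to Y$ of
degree $1$, the chain map $\theta_1+d\eta+\eta d$ extends to a morphism
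$X\to Y$, namely
\begin{equation}\label{eq:formula}
\bfpsi=\eps_1\circ\pair{\eps_0}{\zeta}^{-1}\circ\pair{\bfT}{\eta}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pair}, $\pair{\eps_0}{\zeta}\colon Y^I\to Y\times K(Y)$ is a
morphism with linear part
\[
(y_0,y_1,z)\longmapsto(y_0,\ y_1-y_0-dz,\ z).
\]
This linear map has the inverse $(y,a,b)\mapsto(y,\ y+a+db,\ b)$. Hence
$\pair{\eps_0}{\zeta}$ is invertible, and \eqref{eq:formula} is a composite of
three morphisms. The linear part of $\eps_1\circ\pair{\eps_0}{\zeta}^{-1}$ is
$(y,a,b)\mapsto y+a+db$, and that of $\pair{\bfT}{\eta}$ is
$(\theta_1,\eta d,\eta)$. Therefore $\psi_1=\theta_1+\eta d+d\eta$.
\end{proof}

This completes the proof of Thm.~\ref{thm:main}.

\begin{remark}\label{rem:compare}
The proof of \cite[Lemma~3]{Markl24} seeks $\bfpsi$ together with a
coderivation homotopy $H$ such that
$\widehat\bfpsi-\widehat\bfT=\delta H+H\delta$. Since $H$ depends on $\bfpsi$,
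the projection of this identity to $Y$ is an infinite system of equations,
which is solved recursively. One must then pass from the projection back to the
full identity. Written out, this takes a second induction: the usual reason for
$\delta H+H\delta$ to be a coderivation is that $\bfpsi$ is a morphism, which
is the point at issue. Neither step occurs above. The map \eqref{eq:formula} is
a morphism because its factors are, and the only infinite process left is the
geometric series of Sec.~\ref{sec:bar}.

Markl's lemma also asserts that $\bfpsi$ is homotopic to $\bfT$. Here the
homotopy is the morphism
$\pair{\eps_0}{\zeta}^{-1}\circ\pair{\bfT}{\eta}\colon X\to Y^I$. Its endpoints
are $\bfT$ and $\bfpsi$, because $\eps_0\circ\pair{\eps_0}{\zeta}^{-1}$ is the
projection to $Y$. See \cite[Sec.~3]{Ornaghi} for the different descriptions
of $A_\infty$-homotopies.
\end{remark}

\section{Transfers of $\cP_\infty$-algebras}\label{sec:P}

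Let $\kk$ be a field of characteristic zero and $\cP$ a quadratic Koszul operad
over $\kk$. We use $\cP_\infty$-algebras and their weak morphisms as in
\cite[Ch.~10]{LV}. The counterpart of part (a) of the Homotopy Transfer Theorem
is \cite[Thm.~10.3.1]{LV}: if $(A,d,\bfmu)$ is a $\cP_\infty$-algebra,
\eqref{eq:h} holds and $g_1$ is a quasi-isomorphism, then $(A',d')$ has a
$\cP_\infty$-structure $\bfnu$ for which $g_1$ extends to a morphism
$(A',d',\bfnu)\to(A,d,\bfmu)$.

In Sec.~\ref{sec:bar}, let $C(X)$ now be the cofree conilpotent coalgebra over
the Koszul dual cooperad of $\cP$, and use its weight grading in place of word
length. Equations \eqref{eq:alg} and \eqref{eq:mor} are unchanged, and
morphisms with bijective linear part are invertible \cite[Thm.~10.4.1]{LV}.
Lemma~\ref{lem:pair} and its proof hold verbatim.

The interval has to be commutative, so we put $Y^I=\kk[t,dt]\ot Y$. This is a
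$\cP_\infty$-algebra, and the evaluations $\eps_0,\eps_1$ at $t=0,1$ are strict
morphisms. Write its elements $y+dt\cdot z$ as pairs $(y,z)$ with
$y,z\in Y[t]$. Then $d(y,z)=(dy,\ \dot y-dz)$, where the dot is the derivative
in $t$. Take $W=Y[t]$ and $\zeta(y,z)=z$. The linear part of
$\pair{\eps_0}{\zeta}\colon Y^I\to Y\times K(W)$ and its inverse are
\[
(y,z)\mapsto\bigl(y(0),\ \dot y-dz,\ z\bigr),\qquad
(y_0,a,b)\mapsto\Bigl(y_0+\int_0^t(a+db),\ b\Bigr).
\]
Regard $\eta\colon X\to Y$ as a map to the constant polynomials in $W$. Then
\eqref{eq:formula} is a morphism with linear part
$\theta_1+\int_0^1(\eta d+d\eta)=\theta_1+\eta d+d\eta$. So
Prop.~\ref{prop:lift} holds for $\cP_\infty$-algebras.

\begin{theorem}
Let $(A,d,\bfmu)$ be a $\cP_\infty$-algebra, and let
$f_1\colon(A,d)\to(A',d')$ be a chain homotopy equivalence with homotopy
inverse $g_1$. Let $\bfnu$ be any $\cP_\infty$-structure on $(A',d')$ for which
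$g_1$ extends to a morphism $\bfg\colon(A',d',\bfnu)\to(A,d,\bfmu)$. Then a
$\cP_\infty$-structure $\bfmu'$ on $(A',d')$ is isotopic to $\bfnu$ if and only
if $f_1$ extends to a morphism $(A,d,\bfmu)\to(A',d',\bfmu')$.
\end{theorem}

\begin{proof}
The argument of Remark~\ref{rem:half}, with \cite[Thm.~10.3.1]{LV} in the role
of (a), extends $f_1$ to a morphism
$\bff\colon(A,d,\bfmu)\to(A',d',\bfnu)$. The proof of Thm.~\ref{thm:main} uses
only $\bff$, $\bfg$, Eq.~\eqref{eq:l} and Prop.~\ref{prop:lift}, so it applies
unchanged.
\end{proof}

The transfer in \cite[Thm.~15]{MR} comes with such a morphism $\bfg$, so that
theorem is a special case. Its surjectivity and side conditions are not needed
here. For another treatment of general $\cP_\infty$-transfers, see the last
section of \cite{Markl24}.

\end{document}
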